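\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\weakto}{\rightharpoonup}

\begin{document}

\title[Normalized solutions without monotonicity]{Normalized solutions to singular polyharmonic and curl-curl problems without monotonicity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find cylindrically symmetric solutions to
\[
(-\Delta)^m u+\frac{\mu}{|y|^{2m}}u+\lambda u=g(u)\quad\text{in }\R^K\times\R^{N-K},\qquad \int_{\R^N}u^2\,dx=\rho,
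\]
where $g$ is continuous, Sobolev subcritical, at least mass critical at zero, and mass supercritical at infinity, provided that there are no solutions with $\lambda=0$. For $m=1$, which covers the curl-curl problem, nothing else is required of $g$, and every mass below an explicit, possibly infinite, threshold is attained. For $m\ge2$ and $N\ne K+1$ we obtain almost every such mass, and every such mass under a one-sided condition at infinity. The main step is to prove that the potential well below the mountain pass level is bounded.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the problems
\begin{align}
&\begin{cases}(-\Delta)^m u+\frac{\mu}{|y|^{2m}}u+\lambda u=g(u),\quad x=(y,z)\in\R^K\times\R^{N-K},\\ \int_{\R^N}u^2\,dx=\rho,\end{cases}\label{eq}\\
&\begin{cases}\nabla\times\nabla\times\UU+\lambda\UU=g(|\UU|)\,\UU/|\UU|,\quad x\in\R^N,\\ \int_{\R^N}|\UU|^2\,dx=\rho,\end{cases}\label{curl}
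\end{align}
where $N\ge K\ge2m$, the mass $\rho>0$ is given, and $\lambda$ is part of the unknown. The first describes standing waves of a Schr\"odinger-type equation. The second describes time-harmonic electric fields in a nonlinear medium, and for azimuthal fields it reduces to \eqref{eq} with $m=\mu=1$ and $K=2$.

Let $G(s):=\int_0^sg$, $H(s):=g(s)s-2G(s)$, $2_*:=2+\frac{4m}N$, and $2^*:=\frac{2N}{N-2m}\in(2_*,+\infty]$. Bieganowski, Mederski, and Schino \cite[Theorem 3.2]{BMS} solved \eqref{eq} by minimizing the energy on the part of the Nehari--Poho\v{z}aev manifold that lies in the $L^2$-ball, a method introduced in \cite{BM}. Besides growth conditions, they use an upper bound for $g(s)s$ that excludes $\lambda=0$, and the global hypotheses
\begin{equation}\label{old}
H\in C^1(\R),\qquad H'(s)s\ge2_*H(s),\qquad g(s)s\ge2_*G(s)\ge0\qquad(s\in\R).
\end{equation}
These make the manifold a natural constraint on which the energy is coercive. Exponential critical growth was later treated in \cite{BMiS}, and the mass subcritical regime in \cite{BS}.

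More has been published on the case $m=1$, $\mu=0$. Jeanjean \cite{J} assumes a two-sided Ambrosetti--Rabinowitz condition, and Jeanjean and Lu \cite{JL} assume that $H(s)/|s|^{2_*}$ is monotone; see \cite{CT} for other sufficient conditions. Jeanjean, Zhang, and Zhong \cite{JZZ} and Cingolani, Gallo, and Tanaka \cite{CGT} replace such hypotheses by power-like behaviour of $g$ at zero and infinity. These results do not cover a singular potential or a higher-order operator.

Our aim is to dispense with \eqref{old}. For $m=1$ we remove it altogether, for all $N\ge K\ge2$ and all $\mu$ allowed in \cite{BMS} (Theorem \ref{th:1}), and hence also for \eqref{curl} (Theorem \ref{th:curl}). For $m\ge2$ and $N\ne K+1$ we remove it for almost every mass, and we obtain every mass under a much weaker condition at infinity (Theorem \ref{th:2}). When the monotonicity is retained, we obtain the optimal range of masses for ground states (Theorem \ref{th:3}). Two questions remain open, both for $m\ge2$: whether exceptional masses can really occur, and whether the monotonicity is needed when $N=K+1$.

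We work with the \emph{potential well} $W$, the component containing $0$ of the subset of the $L^2$-ball where the energy is below the mountain pass level. If $W$ is bounded, there is a bounded Palais--Smale sequence, by the idea of Ghoussoub and Preiss \cite{GP} of locating such sequences near a separating set. The energy is bounded on $W$, so an unbounded well contains large almost critical points, at scales that we may choose. This gives the results for $m\ge2$. For $m=1$ we construct in $W$ exact solutions of Morse index at most one to regularized equations. We then show, by an estimate that is uniform in the nonlinearity, that they cannot vanish after rescaling (Proposition \ref{prop}).

Section \ref{sec:setting} contains the functional setting. The results on \eqref{eq} are stated in Section \ref{sec:main} and proved in Section \ref{sec:proof}. Section \ref{sec:curl} deals with \eqref{curl}.

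\section{Functional setting}\label{sec:setting}

Integrals are over $\R^N$ unless indicated, $|\cdot|_p$ is the $L^p$-norm, and $(\cdot,\cdot)$ is the $L^2$-product. As in \cite{BMS}, we always assume that
\[
\mu>-\Big(2^m\,\Gamma\big(\tfrac{K+2m}4\big)\big/\Gamma\big(\tfrac{K-2m}4\big)\Big)^2\ \text{ if }K>2m,\qquad\mu\ge0\ \text{ if }K=2m.
\]
Let $X^m:=\{u\in H^m(\R^N):\mu|y|^{-m}u\in L^2(\R^N)\}$ and
\[
Q(u,v):=\int\nabla^mu\cdot\nabla^mv+\frac{\mu uv}{|y|^{2m}},\qquad Q(u):=Q(u,u),\qquad\|u\|^2:=Q(u)+|u|_2^2,
\]
where $\nabla^m$ is $\Delta^{m/2}$ or $\nabla\Delta^{(m-1)/2}$ according to the parity of $m$. By Hardy's inequality \cite[Lemma 2.4]{BMS},
\begin{equation}\label{hardy}
\int|\nabla^mu|^2+\frac{|\mu|u^2}{|y|^{2m}}\le CQ(u),\qquad u\in X^m.
\end{equation}
Let $X$ be the subspace of functions that are radial in $y$, which we call \emph{invariant}. By averaging over rotations, an invariant linear functional has the same norm on $X$ as on $X^m$. We denote by $\Lambda$ the best constant in the Gagliardo--Nirenberg inequality
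\begin{equation}\label{GN}
|u|_{2_*}^{2_*}\le\Lambda\,Q(u)\,|u|_2^{4m/N},\qquad u\in X,
\end{equation}
which is studied in \cite{BS}. If $N=2m$, we use Trudinger's inequality in the following form: on each bounded subset of $H^m(\R^N)$, $\int(e^{\alpha u^2}-1)$ is bounded for some $\alpha>0$.

We call a continuous $g\colon\R\to\R$ \emph{subcritical} if $g(s)=o(s)$ as $s\to0$ and, as $|s|\to\infty$,
\[
g(s)=o(|s|^{2^*-1})\ \text{ if }N>2m,\qquad g(s)=o(e^{\alpha s^2})\text{ for all }\alpha>0\ \text{ if }N=2m.
\]

\begin{Lem}\label{lem:approx}
Let $g$ be subcritical, $B\subset X^m$ bounded, and $\eps>0$. There is $\tilde g\in C_c^\infty(\R\setminus\{0\})$, odd if $g$ is odd, such that, with $\tilde G(s):=\int_0^s\tilde g$,
\[
\int|g(u)-\tilde g(u)||\phi|+|G(u)-\tilde G(u)|\le\eps\qquad\text{for }u,\phi\in B.
\]
If $G(s)\ge-C_0s^2$, we may require $\tilde G(s)\ge-(C_0+1)s^2$. Moreover, $g(u)\in(X^m)^*$, $\int G(u)$, and $\int g(u)u$ are uniformly continuous functions of $u\in B$ with respect to $|\cdot|_{2_*}$.
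\end{Lem}

\begin{proof}
Let $\Theta(s)$ be $|s|^{2^*-1}$ if $N>2m$, and $e^{\alpha s^2}-1$ with small $\alpha$ otherwise, so that $\int\Theta(u)|\phi|$ is bounded for $u,\phi\in B$. Given a small $\delta>0$, take $T$ with $|g|\le\delta\Theta$ for $|s|\ge T$. Choose $\tilde g$ with $|\tilde g-g|\le\delta|s|$ on $[-T,T]$, and cut it off on very short intervals beyond $\pm T$. Then $|\tilde g-g|\le3\delta(|s|+\Theta)$ on $\R$ and the lower bound for $\tilde G$ holds. The last assertion is true for $\tilde g$, because $\tilde g$ is Lipschitz and $\{\tilde g(u)\neq 0\}\cup\{\tilde G(u)\neq 0\}$ has bounded measure for $u\in B$. It follows for $g$ by approximation.
\end{proof}

The first part of the next lemma is \cite[Lemma 2.3]{BMS}, and the second is due to Lions \cite{L}.

\begin{Lem}\label{lem:lions}
Let $(u_n)\subset X$ be bounded.

(i) If $|u_n|_{2_*}\not\to0$, then a subsequence has a nonzero weak limit after translations in $z$.

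(ii) A subsequence converges in $L^{2_*}$ in each of the following cases: $N=K$; $N-K\ge2$ and the $u_n$ are radial in $z$; the $u_n$ are nonnegative and radially nonincreasing in $z$.
\end{Lem}

\begin{Lem}\label{lem:weight}
There is $\theta_0>0$ such that, if $0<\chi\le1$ is smooth and $|\partial^\beta\chi|\le\theta_0\chi$ for $1\le|\beta|\le m$, then
\[
\|\chi v\|\le C\|v\|\quad\text{and}\quad Q(v,\chi^2v)+|\chi v|_2^2\ge\tfrac12\|\chi v\|^2\qquad\text{for }v\in X^m.
\]
\end{Lem}

\begin{proof}
The first bound follows from \eqref{hardy}. For $w=\chi v$, the Leibniz rule gives
\[
|Q(v,\chi^2v)-Q(w)|=\Big|\int\nabla^m(\chi^{-1}w)\cdot\nabla^m(\chi w)-|\nabla^mw|^2\Big|\le C\theta_0\|w\|^2.\qedhere
\]
\end{proof}

We fix $\omega(x):=\exp(-\theta\sqrt{1+|x|^2})$ with $\theta>0$ so small that the lemma applies to the translates $\omega_x:=\omega(\cdot-x)$ and to $(1+\omega*k)^{-1/2}$ for every $0\le k\in L^1(\R^N)$. This is possible because $|\partial^\beta\omega|\le C\theta\omega$ for $1\le|\beta|\le m$.

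\begin{Lem}\label{lem:cross}
Let $v\in H^2(\R^N)$ satisfy $\|v\|_{H^2(B_2(x))}\le T$ for all $x$, and $|\{|v|>1\}\cap B_1(x)|\ge\kappa>0$ for some $x$. Then $\int_{1/2}^1f(t)\,dt\le C(T,\kappa)\int f(|v|)$ for every continuous $f\ge0$.
\end{Lem}

\begin{proof}
It suffices to show that $S:=\{t<|v|<t+h\}$ has measure at least $h/C$ whenever $\frac12\le t<t+h\le1$. We may assume $\kappa\le|B_1|/2$. Let $w:=\min\{1,(|v|-t)_+/h\}$. The function $x\mapsto\int_{B_1(x)}w$ is continuous and vanishes at infinity, so $\int_Bw=\kappa$ for some unit ball $B$. If $|S|\ge\kappa/2$, we are done. Otherwise $|\{w=1\}\cap B|\ge\kappa/2$, while the mean of $w$ on $B$ is at most $\frac12$. Poincar\'e's inequality then gives $h\le C\int_{S\cap B}|\nabla v|$. On the other hand, if $\eta$ is a cut-off function for $B$, integration by parts gives
\[
\frac1h\int_{S\cap B}|\nabla v|^2\le\int\eta\,\nabla v\cdot\nabla(w\operatorname{sgn}v)\le CT.
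\]
By the Cauchy--Schwarz inequality, $h^2\le Ch|S|$.
\end{proof}

\section{Normalized solutions to \eqref{eq}}\label{sec:main}

We write
\[
J(u):=\frac12Q(u)-\int G(u),\qquad M(u):=Q(u)-\frac N{2m}\int H(u),\qquad P(s):=g(s)s-2_*G(s),
\]
and $\cD:=\{u\in X:|u|_2^2\le\rho\}$, $\cS:=\{u\in X:|u|_2^2=\rho\}$, $\cM:=\{u\in X\setminus\{0\}:M(u)=0\}$. Our assumptions are as follows.
\begin{itemize}
\item[(g1)] $g$ is subcritical.
\item[(g2)] $\eta_0:=\limsup_{s\to0}G_+(s)/|s|^{2_*}<+\infty$.
\item[(g3)] $G(s)/|s|^{2_*}\to+\infty$ as $|s|\to\infty$.
\item[(g4)] The equation $(-\Delta)^mu+\mu|y|^{-2m}u=g(u)$ has no weak solution in $\cD\cap\cM$.
\end{itemize}
A solution as in (g4) satisfies $\int2NG(u)-(N-2m)g(u)u=0$. Hence (g4) holds for every $\rho$ if
\begin{equation}\label{upper}
(N-2m)g(s)s\preceq2NG(s).
\end{equation}
Here $\preceq$ means $\le$, with strict inequality at points arbitrarily close to $0$ on both sides. We set
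\[
\rho_*:=(2\eta_0\Lambda)^{-N/(2m)}\in(0,+\infty].
\]

\begin{Th}\label{th:1}
Let $m=1$ and $0<\rho<\rho_*$, and assume (g1)--(g4). Then \eqref{eq} has a nonnegative solution $u\in\cS\cap\cM$ with $\lambda>0$ and $J(u)>0$.
\end{Th}

\begin{Th}\label{th:2}
Let $m\ge2$ and $N\ne K+1$, and assume (g1)--(g3). There is a null set $\mathcal N\subset(0,\rho_*)$ such that, for every $\rho\in(0,\rho_*)\setminus\mathcal N$ satisfying (g4), problem \eqref{eq} has a solution $u\in\cS\cap\cM$ with $\lambda>0$ and $J(u)>0$. One can take $\mathcal N=\emptyset$ in each of the following cases:
\begin{itemize}
\item[(a)] $P(s)/s^2\to+\infty$ as $|s|\to\infty$;
\item[(b)] $N>2m$, $g$ is odd, and $\liminf_{s\to\infty}P(s)/s^2>-\infty$.
\end{itemize}
\end{Th}

Since $(G/|s|^{2_*})'=P/(s|s|^{2_*})$, condition (g3) already forces $\limsup_{s\to\pm\infty}P(s)/s^2=+\infty$. Thus (a) only asks that the two limits exist.

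\begin{Th}\label{th:3}
Let $m\ge1$, assume (g1)--(g3), and let $P(s)/s^2$ be positive and nondecreasing in $|s|$ on each open half-line. If $\rho<\rho_*$ and (g4) holds, then \eqref{eq} has a solution $u\in\cS\cap\cM$ with $\lambda>0$ and
\[
J(u)=\inf_{\cD\cap\cM}J=\inf_{\cS\cap\cM}J>0.
\]
It can be taken nonnegative if $m=1$ and $g$ is odd. If $\lim_{s\to0}G(s)/|s|^{2_*}=\eta_0>0$ and $\rho\ge\rho_*$, then $\inf_{\cD\cap\cM}J=0$ and the infimum is not attained.
\end{Th}

\begin{Rem}
Theorem \ref{th:3} contains \cite[Theorem 3.2]{BMS}. Indeed, assumptions (A0)--(A5) there imply (g1)--(g3), \eqref{upper}, and the hypothesis on $P$, because $(P/s^2)'=(H's-2_*H)/s^3$. The mass is restricted there by $\frac N{2m}\eta C_*^{2_*}\tau^{-1}\rho^{2m/N}<1$, where $\eta=\limsup_{s\to0}H/|s|^{2_*}\ge\frac{4m}N\eta_0$ and $C_*^{2_*}\tau^{-1}$ is an admissible constant in \eqref{GN}. This implies $\rho<\rho_*$.
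\end{Rem}

\begin{Rem}
Let $G(s)=|s|^p\exp(b(\log|s|))$, where $2_*<p<2^*$, $b\in C^1(\R)$, $b$ and $b'$ are bounded, and $b'<2^*-p$. Then (g1)--(g3) and \eqref{upper} hold and $\rho_*=+\infty$, although $g$ may change sign infinitely often near zero and near infinity. Condition (a) holds, for instance, if $b'(t)\to0$ as $t\to+\infty$.
\end{Rem}

\section{The proof}\label{sec:proof}

We assume (g1)--(g3) and, unless stated otherwise, $\rho<\rho_*$. For the proof of Theorem \ref{th:2} with $N-K\ge2$, we replace $X$ throughout by its subspace of functions that are also radial in $z$. By (g1) and (g3), for every $T>0$ there is $C_T$ such that
\begin{equation}\label{lower}
G(s)\ge T|s|^{2_*}-C_Ts^2,\qquad s\in\R.
\end{equation}
Following Jeanjean \cite{J}, let $s\star u:=e^{Ns/2}u(e^s\cdot)$ and
\[
\tilde J(s,u):=J(s\star u)=\frac{e^{2ms}}2Q(u)-e^{-Ns}\int G(e^{Ns/2}u).
\]
By Lemma \ref{lem:approx}, $\tilde J'$ is uniformly continuous on bounded subsets of $\R\times X$. Moreover,
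\begin{equation}\label{ident}
\partial_s\tilde J(s,u)=mM(s\star u),\qquad J(u)-\frac12M(u)=\frac N{4m}\int P(u).
\end{equation}

\subsection{The potential well}

Let $\Gamma$ be the set of paths $\gamma\colon[0,1]\to\cD$ with $\gamma(0)=0$ and $J(\gamma(1))<0$, and let
\[
c=c(\rho):=\inf_{\gamma\in\Gamma}\max J\circ\gamma.
\]

\begin{Lem}\label{lem:geom}
We have $0<c<+\infty$, and $c(\rho)/\rho$ is nonincreasing on $(0,\rho_*)$.
\end{Lem}

\begin{proof}
By \eqref{lower}, $J(s\star u)\to-\infty$ as $s\to+\infty$ for $u\ne0$, so $\Gamma\ne\emptyset$. The function $G(s)-(\eta_0+\eps)|s|^{2_*}$ is at most $C|s|^{2^*}$ if $N>2m$, and at most $C|s|^5(e^{\alpha s^2}-1)$, with $\alpha$ small, if $N=2m$. The integrals of these terms are $O(Q(u)^{2^*/2})$ and $O(|u|_{10}^5)=O(Q(u)^2)$ respectively, for $u\in\cD$ with $Q(u)\le1$. Since $\rho<\rho_*$, \eqref{GN} gives $J\ge Q/C$ on $\cD\cap\{Q\le q_0\}$ for some $q_0>0$. Hence $c>0$.

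Let $\vartheta>0$, $t^{-2m}=1+\vartheta$, and $\rho'=t^N\rho$. Then $J(u(\cdot/t))=t^N(J(u)+\frac\vartheta2Q(u))$, so that
\begin{equation}\label{scale}
\rho\,c(\rho')/\rho'\ \text{ is the mountain pass level of }J+\tfrac\vartheta2Q\text{ on }\cD.
\end{equation}
This level is at least $c(\rho)$.
\end{proof}

Let $W$ be the path component of $0$ in $\{u\in\cD:J(u)<c\}$. It is open in $\cD$, we have $0\le J<c$ on $W$, and $J=c$ on the boundary of $W$ in $\cD$.

If $m=1$ and $g$ is odd, we use a rearrangement $u^*$. For $N>K$ it is the Steiner symmetrization of $|u|$ in $z$. For $N=K$ it is the Schwarz symmetrization of $|u|$ if $\mu\le0$, and $|u|$ itself if $\mu>0$. This map is an $L^2$-contraction, preserves the distribution of $|u|$, and does not increase $Q$. Its fixed points form a closed convex cone $\cC\subset X$.

\begin{Lem}\label{lem:sym}
Let $m=1$, $g$ be odd, and $\eps>0$. If $\gamma$ is a path in $\cD$ from $0$ to $u$, there is a path in $\cD\cap\cC$ from $0$ to $u^*$ on which $J\le\max J\circ\gamma+\eps$. In particular, $u^*\in W$ if $u\in W$.
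\end{Lem}

\begin{proof}
Take a fine partition $(t_i)$ and join the points $\gamma(t_i)^*$ by segments. Consecutive points are close in $L^2$, hence in $L^{2_*}$. On each segment $Q$ is convex, and $\int G$ oscillates by at most $\eps$ by Lemma \ref{lem:approx}.
\end{proof}

The first case of the next lemma follows the idea of \cite{GP}. The second is the monotonicity trick of Struwe and Jeanjean \cite{J99}.

\begin{Lem}\label{lem:PS}
Suppose that $W$ is bounded, or that $c(\cdot)$ is differentiable at $\rho$. Then there is a bounded sequence $(u_n)\subset\cD$ such that
\begin{equation}\label{PS}
J(u_n)\to c,\qquad M(u_n)\to0,\qquad J'(u_n)(w-u_n)\ge-o(1)
\end{equation}
uniformly for $w$ in bounded subsets of $\cD$. If $m=1$ and $g$ is odd, we can take $u_n\in\cC$ in the first case.
\end{Lem}

\begin{proof}
In the first case, take $R>2\sup_W\|u\|$ and paths $\gamma_n\in\Gamma$ with $\max J\circ\gamma_n\to c$, lying in $\cC$ when Lemma \ref{lem:sym} applies. In the second case, \eqref{scale} gives $\vartheta_n\to0^+$ and $\gamma_n\in\Gamma$ on which $J+\frac{\vartheta_n}2Q\le c+C\vartheta_n$. There is then $R$ such that $\|\gamma_n(t)\|\le R$ whenever $J(\gamma_n(t))\ge c$. In both cases let
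\begin{gather*}
Z_n:=\{t:J(\gamma_n(t))\ge c,\ \|\gamma_n(t)\|\le R\},\\
d(u):=\sup\{-\tilde J'(0,u)(s,w-u):|s|\le1,\ w\in\cD,\ \|w-u\|\le1\}.
\end{gather*}
Since $\cD$ is convex, it suffices to find $t_n\in Z_n$ with $d(\gamma_n(t_n))\to0$.

Suppose instead that $d>\delta>0$ on $\gamma_n(Z_n)$ for infinitely many $n$. A partition of unity gives continuous $s(t)$ and $w(t)$ on a neighbourhood of $Z_n$ in $(0,1)$, admissible in the definition of $d(\gamma_n(t))$, with $\tilde J'(0,\gamma_n)(s,w-\gamma_n)\le-\delta$. We may assume $\|\gamma_n\|\le R+1$ there. Let $0\le\chi\le1$ be continuous, supported in this neighbourhood, and equal to $1$ on $Z_n$. For a small $\eps>0$ independent of $n$, the path
\[
\tilde\gamma:=(\eps\chi s)\star\big(\gamma_n+\eps\chi(w-\gamma_n)\big)\in\Gamma
\]
satisfies $J(\tilde\gamma)\le J(\gamma_n)-\eps\delta\chi/2$. For large $n$, therefore, $J(\tilde\gamma(t))\ge c$ implies $J(\gamma_n(t))\ge c$ and $\|\gamma_n(t)\|>R$, and so $\|\tilde\gamma(t)\|>R/2$. In the first case this is impossible at a point where $\tilde\gamma$ meets the boundary of $W$. In the second case it gives $\max J\circ\tilde\gamma<c$, which is also impossible.
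\end{proof}

\begin{Lem}\label{lem:limit}
Let a bounded sequence in $\cD$ satisfy \eqref{PS} and converge to $u$ in $L^{2_*}$. Then $u\in\cD\cap\cM$, $J(u)=c$, and $u$ solves the differential equation in \eqref{eq} for some $\lambda\ge0$ with $\lambda(\rho-|u|_2^2)=0$. If (g4) holds, then $\lambda>0$ and $u\in\cS$.
\end{Lem}

\begin{proof}
We have $u_n\weakto u\in\cD$ and $g(u_n)\to g(u)$ in $X^*$. Taking $w=u$ in \eqref{PS}, we get $Q(u_n-u)\to0$. Hence $J(u)=c>0$, $M(u)=0$, and $J'(u)(w-u)\ge0$ for all $w\in\cD$. The Kuhn--Tucker theorem provides $\lambda$, and (g4) excludes $\lambda=0$.
\end{proof}

This is the only use of (g4). We now turn to the boundedness of $W$.

\subsection{Boundedness of the well under conditions at infinity}

\begin{Lem}\label{lem:ek}
For every $u\in W$ there are $(s,\bar u)\in\R\times\cD$ with $|s|+\|\bar u-u\|\le1$, and $\lambda\ge0$, such that $w:=s\star\bar u\in W$, $\lambda(\rho-|w|_2^2)=0$, and
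\begin{equation}\label{ek}
\Big|\int P(w)\Big|\le C,\qquad|J'(w)\phi+\lambda(w,\phi)|\le C\|\phi\|\quad\text{for }\phi\in X^m,
\end{equation}
with $C$ independent of $u$.
\end{Lem}

\begin{proof}
Apply Ekeland's principle, with slope $c$ and initial point $(0,u)$, to $\tilde J\ge0$ on the closed set $\{(s,v):s\star v\in\overline W\}$. The resulting point satisfies $J(w)+c(|s|+\|\bar u-u\|)\le J(u)<c$. Hence $|s|+\|\bar u-u\|\le1$ and $w\in W$. As $W$ is open in $\cD$, we get $|M(w)|\le C$ and $J'(w)(v-w)+C\|v-w\|\ge0$ for all $v\in\cD$. Now use \eqref{ident}, and apply the Kuhn--Tucker theorem to this convex function of $v$.
\end{proof}

\begin{Lem}\label{lem:a}
If $m\ge1$ and (a) holds, then $W$ is bounded.
\end{Lem}

\begin{proof}
Otherwise Lemma \ref{lem:ek} gives a sequence $(w,\lambda)$ with $Q(w)\to\infty$; we omit the index. From $0\le J(w)<c$ and \eqref{ek} we get
\[
\int g(w)w=\frac{2_*}2Q(w)+O(1),\qquad\lambda|w|_2^2=\Big(\frac{2m}N+o(1)\Big)Q(w).
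\]
Thus $w\in\cS$ and $\lambda$ is comparable to $Q(w)$. Since $P(s)$ and $g(s)s$ are bounded below by $-Cs^2$, we also have $\int|g(w)w|\le C\lambda$ and, by (a), $\int_{\{|w|\le b\}}w^2\ge\rho/2$ for a fixed $b$.

Let $v:=w(\lambda^{-1/(2m)}\cdot)$ and $E:=\lambda^{N/(2m)}$. Then
\begin{gather}
\|v\|^2+\frac1\lambda\int|g(v)v|\le CE,\qquad\int_{\{|v|\le b\}}v^2\ge\frac\rho2E,\label{low}\\
Q(v,\phi)+(v,\phi)=\frac1\lambda\int g(v)\phi+o(\sqrt E)\|\phi\|.\notag
\end{gather}
For $T>1$ put $k:=\omega*\sum_{|\beta|\le m}|\partial^\beta v|^2$ and $\chi:=(1+k/T)^{-1/2}$. Then $\int k\le CE$ and, by Lemma \ref{lem:weight},
\[
\frac12\|\chi v\|^2\le\frac1\lambda\int\chi^2|g(v)v|+o(E).
\]
The set $\{k>T^2\}$ contributes at most $CE/T$ to the right-hand side. On a unit cube $U$ that meets $\{k\le T^2\}$ we have $\|v\|_{H^m(U)}\le CT$. By the Sobolev or Trudinger inequality, $\int_U|g(v)v|\le C(T)\|v\|_{H^m(U)}^2$. Summing over a grid of cubes, we see that $\{k\le T^2\}$ contributes at most $C(T)E/\lambda=o(E)$. Therefore
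\[
\int_{\{|v|\le b\}}v^2\le2|\chi v|_2^2+b^2|\{k>T\}|\le\frac{C(1+b^2)}TE+o(E).
\]
For large $T$ this contradicts \eqref{low}.
\end{proof}

\begin{Lem}\label{lem:b}
If $m\ge2$ and (b) holds, then $W$ is bounded.
\end{Lem}

\begin{proof}
Choose $C_1$ such that $\hat G(s):=G(s)-C_1s^2$ satisfies $\hat P(s):=\hat G'(s)s-2_*\hat G(s)\ge0$ for all $s$. Then $A(s):=\hat G(s)/s^{2_*}$ has derivative $\hat P(s)/s^{2_*+1}\ge0$ on $(0,\infty)$ and tends to $+\infty$. With $\sigma:=2^*-2_*$ we have $\eps(s):=A(s)s^{-\sigma}\to0$ as $s\to\infty$. Put $\kappa:=\frac{N-2m}{2m}$ and $d(s):=1-A(s/2)/A(s)$.

\emph{Step 1: choice of heights.} There is a sequence $a=a_n\to\infty$ such that
\begin{equation}\label{heights}
A(s)\le2^\sigma A(a)\max\{1,s/a\}^\sigma\ \text{ for }s>0,\qquad\eps(a)^{-\kappa}d(a)\to\infty.
\end{equation}
Call $j$ a peak if $\eps(2^j)\ge\eps(2^i)$ for all $i\ge j$. There are infinitely many peaks, and the first condition holds for $a=2^j$ at large peaks $j$. If $j$ is a peak and $j-1$ is not, then $d(2^j)\ge1-2^{-\sigma}$. So we are done unless all large $j$ are peaks and $d(2^j)\le C\eps(2^j)^\kappa$. In that case $d(2^j)\to0$, so $\eps(2^j)$ decays geometrically. Then $\sum_jd(2^j)<\infty$ and $A$ is bounded, which is false.

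Choose $\delta=\delta_n\to0$ so slowly that $b:=(\delta/\eps(a))^\kappa$ satisfies $\delta b\,d(a)\to\infty$; in particular $b\to\infty$. Define $\ell\to0$ by $\ell^{2m}A(a)a^{4m/N}=\delta$. Then
\[
a^2\ell^{N-2m}=b,\qquad\ell^Na^{2_*}A(a)=\delta b.
\]

\emph{Step 2: choice of points of $W$.} Let $S_nu:=a^{-1}u(\ell\,\cdot)$, so that $Q(S_nu)=Q(u)/b$, and consider the norm $p_n(u):=\sup_x\|\omega_xS_nu\|$. Uniformly in $n$, $p_n(u)^2$ is comparable to
\[
\sup_x\Big(\|S_nu\|_{H^m(B_1(x))}^2+|\mu|\int_{B_1(x)}\frac{(S_nu)^2}{|y|^{2m}}\Big).
\]
Hence $p_n(s\star u)$ is comparable to $p_n(u)$ for $|s|\le1$. Also $p_n(u)^2\le CQ(u)/b$, by \eqref{hardy} and the Sobolev inequalities.

Suppose that some $p_n$ is bounded on $W$. Summing the Sobolev inequality over cubes, we get $|u|_{2^*}^{2^*}\le C\|u\|^2$ on $W$. Then (g1) gives $\int G(u)\le\frac14Q(u)+C$ on $W$, and $W$ is bounded. So suppose that every $p_n$ is unbounded on $W$, and fix $T\ge1$. Since $W$ is connected and contains $0$, there is $u_n\in W$ with $p_n(u_n)=T$. Let $w=w_n$ be given by Lemma \ref{lem:ek}, and $v:=S_nw$. For large $n$,
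\begin{equation}\label{pn}
T/C\le p_n(w)\le CT,
\end{equation}
with $C$ independent of $T$.

\emph{Step 3: contradiction.} We have $\sup_x|\{|v|>1\}\cap B_1(x)|\to0$. Otherwise Lemma \ref{lem:cross} and \eqref{ek} would give, along a subsequence,
\[
\delta b\,d(a)=\ell^Na^{2_*}\big(A(a)-A(a/2)\big)\le C\ell^N\int_{1/2}^1\hat P(at)\,dt\le C'\int\hat P(w)\le C''.
\]
By H\"older's inequality and \eqref{pn}, it follows that $\sup_x|\omega_xv|_2^2\le|\omega|_2^2+o(1)$.

Next, $g(s)=2_*\hat G(s)/s+\hat P(s)/s+2C_1s$. By (g1), $|\hat P(s)/s|\le C|s|$ for $|s|\le1$, and $|\hat P(s)/s|^{2^*/(2^*-1)}\le C\hat P(s)$ for $|s|\ge1$. Hence $\hat P(w)/w+2C_1w$ is bounded in $(X^m)^*$. We test \eqref{ek} with $\phi:=S_n^{-1}(\omega_x^2v)$, for which $\|\phi\|=O(\sqrt b)$ and $\lambda(w,\phi)\ge0$. Dividing by $b$ and using \eqref{heights}, we obtain
\[
Q(v,\omega_x^2v)\le C\delta\int\omega_x^2\big(|v|^{2_*}+|v|^{2^*}\big)+O(b^{-1/2})=o(1)
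\]
uniformly in $x$. Lemma \ref{lem:weight} now gives $p_n(w)^2\le2|\omega|_2^2+o(1)$. For large $T$ this contradicts \eqref{pn}.
\end{proof}

\subsection{Boundedness of the well for $m=1$}

In this subsection $m=1$ and $g$ is odd.

\begin{Lem}\label{lem:stable}
Suppose that $W$ is unbounded. Then there are $v_n\in\cC$, $\lambda_n>0$, $\eps_n\to0^+$, and functions $f_n$ with $f_n(s)+\lambda_ns\in C_c^\infty(\R\setminus\{0\})$ such that, with $F_n(s):=\int_0^sf_n$,
\begin{gather}
-\Delta v_n+\frac\mu{|y|^2}v_n=f_n(v_n),\qquad F_n(s)\ge-s^2,\qquad\int|F_n(v_n)|\le C,\label{v1}\\
Q(v_n)=|v_n|_2=1,\qquad|v_n|_{2_*}\to0,\label{v2}
\end{gather}
and, for all $\phi\in X$,
\begin{equation}\label{v3}
\cL_n[\phi]:=Q(\phi)-\int f_n'(v_n)\phi^2\ge-C|Q(v_n,\phi)|\,|(v_n,\phi)|-\eps_nQ(v_n,\phi)^2.
\end{equation}
\end{Lem}

\begin{proof}
Take $u_n\in W$ with $q_n:=Q(u_n)\to\infty$. Apply Lemma \ref{lem:approx} with $B:=\cD\cap\{Q\le2q_n\}$ and $3\eps<c-J(u_n)$. By \eqref{lower}, we may require $\tilde G(s)\ge-Cs^2$ with $C$ independent of $n$. Let
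\[
\Phi(u):=\frac12Q(u)+4c\Big(\frac{Q(u)}{q_n}-1\Big)^2-\int\tilde G(u).
\]
For $q_n>16c$, the first two terms form an increasing function of $Q(u)$. If $u\in W\cap B$ and $\Phi(u)\le\Phi(u_n)$, then $J(u)+4c(Q(u)/q_n-1)^2<c-\eps$, so
\begin{equation}\label{inside}
J(u)<c-\eps,\qquad|Q(u)/q_n-1|<\tfrac12.
\end{equation}
By Lemma \ref{lem:sym}, $\Phi$ has a minimizing sequence in $W\cap B$ that lies in $\cC$ and satisfies \eqref{inside}. By Lemma \ref{lem:lions}, a subsequence converges weakly and in $L^{2_*}$ to some $w\in\cC\cap B$. The convexity of $Q$ and Lemma \ref{lem:approx} show that $J<c$ on the segment from a late term of this subsequence to $w$. Hence $w\in W$, and $w$ is a minimizer. By \eqref{inside}, it is a local minimizer of $\Phi$ on $\cD$.

Put $\bar q:=Q(w)$. Then $\Phi(w)=O(1)$ and $\int\tilde G(w)=\bar q/2+O(1)$. The derivative of $\Phi(w(\cdot/t))$ at $t=1$ is therefore $-\bar q+O(1)\ne0$, which forces $w\in\cS$.

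Write $w=h\,v_n(\cdot/\ell)$, where $h^2\ell^N=\rho$ and $h^2\ell^{N-2}=\bar q$. Then $Q(v_n)=|v_n|_2=1$. Moreover, $|v_n|_{2_*}^{2_*}=\rho^{-2/N}|w|_{2_*}^{2_*}/\bar q\to0$ by \eqref{lower} and $J(w)\ge0$. For $u\in X$ near $v_n$, let $q=Q(u)$ and $t=|u|_2^2$. The function $\hat u:=h\,u(t^{1/N}\cdot/\ell)$ lies in $\cS$ and is near $w$. Thus
\begin{equation}\label{free}
0\le\frac t{\bar q}\big(\Phi(\hat u)-\Phi(w)\big)=\Psi(q,t)-\int G_n(u),
\end{equation}
with equality at $u=v_n$, where $G_n(s):=\ell^N\tilde G(hs)/\bar q$ and
\[
\Psi(q,t):=\frac12qt^{2/N}+\frac t{\bar q}\Big(4c\Big(\frac{\bar q}{q_n}qt^{2/N-1}-1\Big)^2-\Phi(w)\Big).
\]
Near $(1,1)$, $\Psi\to\frac12qt^{2/N}$ in $C^2$. So at $(1,1)$ we have $\Psi_q\to\frac12$, $\Psi_t\to\frac1N$, $\Psi_{qq}\to0$, and $\Psi_{qt}=O(1)$. Also $\Psi_{tt}\le0$ for large $n$; when $N=2$, this holds because $\Psi$ is linear in $t$.

Set $F_n(s):=(G_n(s)-\Psi_ts^2)/(2\Psi_q)$. Since $G_n(s)\ge-C\rho s^2/\bar q$ and $\int G_n(v_n)\to\frac12$, the first variation of \eqref{free} gives \eqref{v1}. The second variation reads
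\[
2\Psi_q\cL_n[\phi]+4\Psi_{qq}Q(v_n,\phi)^2+8\Psi_{qt}Q(v_n,\phi)(v_n,\phi)+4\Psi_{tt}(v_n,\phi)^2\ge0,
\]
which gives \eqref{v3}.
\end{proof}

\begin{Prop}\label{prop}
No sequences have the properties listed in Lemma \ref{lem:stable}. Consequently, $W$ is bounded.
\end{Prop}

We first collect some consequences of \eqref{v1}--\eqref{v3}, often omitting the index $n$. Let $e:=|\nabla v|^2+\mu v^2/|y|^2$ and $\bar e:=|\nabla v|^2+|\mu|v^2/|y|^2$. The function $v$ is smooth off the axis $\{y=0\}$, and everywhere if $\mu=0$. All cut-off functions below are invariant. Since $\cL\ge0$ on the hyperplane $Q(v,\phi)=0$,
\begin{equation}\label{index}
\text{there are no }\phi_1,\phi_2\in X\text{ with }\phi_1\phi_2=0,\ \cL[\phi_1]<0,\ \cL[\phi_2]<0.
\end{equation}

Let $\xi=(\zeta y,\xi')$, where $\zeta$ and the components of $\xi'$ are invariant test functions. Then
\begin{equation}\label{poh}
\int\sum_{i,j}\partial_i\xi_j\,\partial_iv\,\partial_jv+\mu\zeta\frac{v^2}{|y|^2}-\frac e2\dv\xi=\int f(v)\,\xi\cdot\nabla v=-\int F(v)\dv\xi.
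\end{equation}
Indeed, $v^t:=v\circ(\mathrm{id}+t\xi)\in X$ satisfies $Q(v^t)-Q(v)\ge2Q(v,v^t-v)=2\int f(v)(v^t-v)$. Both sides vanish at $t=0$ and are differentiable there, the left one by a change of variables. Hence their derivatives agree.

Let $\psi:=x\cdot\nabla v$ and $\eta\in C_c^\infty(\R^N)$, $0\le\eta\le1$. As $t\to1$, the quotients $d:=(v(t\,\cdot)-v)/(t-1)$ tend to $\psi$ in $L^2_{\rm loc}$, and $k:=(-\Delta+\mu|y|^{-2})d$ tends to $f'(v)\psi+2f(v)$ in $L^2_{\rm loc}$. The identity $Q(\eta d)=\int\eta^2dk+d^2|\nabla\eta|^2$, applied also to differences of quotients, shows that $\eta d$ converges in $X$. Therefore $\eta\psi\in X$ and $\cL[\eta\psi]=\int\psi^2|\nabla\eta|^2+2\eta^2\psi f(v)$. In the same way, $\eta\,\partial_{z_i}v\in X$. By \eqref{poh} with $\xi=\eta^2x$,
\begin{equation}\label{dil}
\cL[\eta\psi]\le-(N-2)\int\eta^2e+C\int\big(|x||\nabla\eta|+|x|^2|\nabla\eta|^2\big)\bar e.
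\end{equation}

Suppose now that $N=K$. Then $v=v(r)$ is positive for $r>0$. It solves a linear equation for large $r$ and decays exponentially together with its derivatives, so $rv'\in X$. The equation gives
\begin{equation}\label{ham}
\Big(r^N\Big(\frac12v'^2-\frac{\mu v^2}{2r^2}+F(v)\Big)\Big)'=r^{N-1}\Big(NF(v)-\frac{N-2}2e\Big).
\end{equation}
Integrating from infinity and using $F(s)\ge-s^2$, we get
\begin{equation}\label{grad}
|v'|\le C\big(r^{-N/2}+v+v/r\big).
\end{equation}
Let $I$ be an interval whose endpoints in $(0,\infty)$ are zeros of $v'$, and let $\xi(r)/r$ be bounded and Lipschitz. Then $\xi v'\mathbf 1_I\in X$. Differentiating the equation and multiplying by $\xi^2v'$, we find
\begin{equation}\label{rad}
\cL[\xi v'\mathbf 1_I]=\int_{\{|x|\in I\}}\Big(\xi'^2-(N-1)\frac{\xi^2}{r^2}\Big)v'^2+2\mu\frac{\xi^2vv'}{r^3}\,dx.
\end{equation}
The boundary term at $0$ vanishes along a sequence of radii, because $v',rv''\in L^2(\R^N)$.

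If $\mu>0$ and $\xi=r$, then \eqref{rad} is negative for each component $I$ of $\{v'<0\}$. By \eqref{index}, this set is a single interval $(r_0,\infty)$, and \eqref{rad} is nonnegative for $I=(0,r_0)$. If $\mu\le0$, then $v\in\cC$ is nonincreasing and we put $r_0:=0$.

\begin{proof}[Proof of Proposition \ref{prop} for $N\ge3$]
\emph{Step 1: $\int_{B_R}\bar e_n\to0$ for every fixed $R$.} Along a subsequence, $e_n$ and $\bar e_n$ converge vaguely to finite measures $\nu$ and $\bar\nu$. Since $v_n\to0$ in $L^2_{\rm loc}$, \eqref{hardy} applied to $\eta v_n$ gives $\bar\nu\le C\nu$. Let $\eta$ be a standard cut-off function between $B_R$ and $B_{2R}$. Then
\[
(v,\eta\psi)=-\frac12\int v^2\dv(\eta x)\to0,\qquad Q(v,\eta\psi)=-\int F(v)\dv(\eta x)=O(1).
\]
By \eqref{v3} and \eqref{dil}, $(N-2)\nu(B_R)\le C\bar\nu(\{R\le|x|\le2R\})$. Letting $R\to\infty$, we get $\nu=\bar\nu=0$.

\emph{Step 2: reduction to annuli.} In Steps 3--6 we show that
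\begin{equation}\label{ann}
\int_{\{R_n<|x|<2R_n\}}\bar e_n\to0\qquad\text{whenever }R_n\to\infty.
\end{equation}
By Step 1, this then holds for arbitrary $R_n>0$. Choose $R_n$ with $\int_{B_{R_n}}e_n=\frac12$, and $R_n'>2R_n$ such that $\bar e_n$ has integral $o(1)$ outside $B_{R_n'}$. Let $\eta_1$ equal $1$ on $B_{R_n/2}$ and be supported in $B_{R_n}$. Let $\eta_2$ equal $1$ on $B_{R_n'}\setminus B_{2R_n}$ and be supported in $B_{2R_n'}\setminus B_{R_n}$. We may require $|x||\nabla\eta_i|\le C$. By \eqref{dil}, $\cL[\eta_i\psi]\le-\frac{N-2}2+o(1)$ for $i=1,2$, contradicting \eqref{index}.

\emph{Step 3: proof of \eqref{ann} for $N=K$.} If $r_0>0$, then \eqref{rad} with $I=(0,r_0)$ and $\xi=r$ gives $(N-2)\int(v'_+)^2\le2\mu\int vv'_+/r$. By Step 1 and $|v|_2=1$, we have $|\mu|\int v^2/r^2\to0$. Hence $|v'_+|_2\to0$. Let $R=R_n$, and let $\chi$ be a radial cut-off function equal to $1$ for $R\le r\le2R$, supported in $R/2\le r\le3R$, with $|\chi'|\le C/R$. By \eqref{grad} and integration by parts,
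\[
\int\chi v'^2\le C\int\chi\,(R^{-N/2}+v)(2v'_+-v')\le C|v'_+|_2+C/R\to0.
\]

From now on $N>K$. Let $R=R_n\to\infty$ and $u:=R^{(N-2)/2}v(R\,\cdot)$. We keep the symbols $f,F,e,\bar e,\cL$ for the rescaled objects. Then \eqref{index} and \eqref{poh} hold for $u$, and
\[
Q(u)=1,\qquad|u|_2=1/R,\qquad F(s)\ge-R^2s^2,\qquad\int|F(u)|\le C.
\]
Along a subsequence, $\partial_iu\,\partial_ju$, $\mu u^2/|y|^2$, and $F(u)$ converge vaguely to finite measures. Let $\nu$ be the limit of $e$, and $\sigma$ the limit of $F(u)-e/2$. As in Step 1, the limit of $\bar e$ is at most $C\nu$. So it suffices to show that $\nu=0$ on $\R^N\setminus\{0\}$.

\emph{Step 4: $\nabla_zu\to0$ in $L^2_{\rm loc}(\{z\ne0\})$.} Let $\partial:=\partial_{z_1}$ and $0\le\chi\in C_c^\infty(\{z_1>0\})$. Since $u\in\cC$, we have $\partial u\le0$ on the support of $\chi$. Let $\beta\colon[0,\infty)\to[0,1]$ be smooth and nondecreasing, equal to $0$ near $0$ and to $1$ near infinity. Multiplying the equation by $-\beta(u)\chi\,\partial u$ and integrating by parts, we get
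\begin{align*}
\frac12\int\beta'(u)\chi|\nabla u|^2|\partial u|={}&\int\beta(u)\Big(\partial u\,\nabla u\cdot\nabla\chi-\frac12|\nabla u|^2\partial\chi\Big)\\
&+\int\partial\chi\int_0^u\beta(t)\Big(f(t)-\frac{\mu t}{|y|^2}\Big)dt.
\end{align*}
If $\mu\ne0$, one first cuts off a neighbourhood of the axis; the error tends to zero because $\chi\,\partial u/|y|\in L^2$. Since $\int_0^u\beta f=\beta(u)F(u)-\int_0^u\beta'F$, the right-hand side equals
\[
O(1)-\int_0^\infty\beta'(t)F(t)\kappa(t)\,dt,\qquad\kappa(t):=\int_{\{u>t\}}\partial\chi.
\]
The monotonicity of $u$ in $z_1>0$ gives $\kappa(t)\ge0$. Hence $-F(t)\kappa(t)\le CR^2t^2|\{u>t\}|\le C$, and so $\int\beta'(u)\chi|\partial u|^3\le C$, uniformly in $\beta$ and $n$. Taking $\beta'\ge1/(2t)$ on $[t,2t]$ and using H\"older's inequality, we find
\[
\int_{\{t<u\le2t\}}\chi|\partial u|^2\le C\big(t^2|\{u>t\}\cap\operatorname{supp}\chi|\big)^{1/3}\le C\min\{t^2,R^{-2},t^{2-2^*}\}^{1/3}.
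\]
The sum over $t=2^j$, $j\in\mathbb Z$, tends to $0$ as $R\to\infty$. Since $u$ is radial in $z$, the claim follows.

\emph{Step 5: $\nu=\sigma=0$ on $\{z\ne0\}$.} Use \eqref{poh} with $\xi=(0,\xi')$ supported in $\{z\ne0\}$. By Step 4, $\nabla_z\sigma=0$ on this set. As $\sigma$ is finite, it vanishes there. Next take $\xi=(\zeta y,0)$ with $\zeta=\chi(z)\eta(y/T)$, where $0\le\chi\in C_c^\infty(\R^{N-K}\setminus\{0\})$ and $\eta$ is a cut-off function between the balls of radii $1$ and $2$. In the limit, Step 4 gives $\int\zeta\,d\nu\le C\nu(\{T\le|y|\le2T\})$. Now let $T\to\infty$.

\emph{Step 6: $\nu=0$ on $\{y\ne0\}$.} Let $S_r:=\{|y|=r,\ z=0\}$. By \eqref{index}, all $r>0$ except at most one value $r_1$ have the following property. There is an invariant neighbourhood $U$ of $S_r$, bounded and away from the axis, such that for infinitely many $n$ we have $\cL_n\ge0$ on the functions in $X$ supported in $U$. Fix such a $U$ and consider these $n$.

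Following Sternberg and Zumbrun \cite{SZ}, we test with $\eta|\nabla u|$, $\eta\in C_c^\infty(U)$. With $V:=\mu|y|^{-2}$ and $\mathcal A^2:=\sum_{i,j}(\partial_{ij}u)^2-|\nabla|\nabla u||^2$, the differentiated equation gives
\[
\int\eta^2\mathcal A^2\le\int|\nabla u|^2|\nabla\eta|^2-\eta^2u\,\nabla V\cdot\nabla u\le C.
\]
Consider the function $\pi:=\frac12|\nabla u|^2+F(u)$ from Modica's estimate \cite{Mo}. We have
\[
\nabla\pi=(\operatorname{Hess}u)\nabla u-\Delta u\,\nabla u+Vu\nabla u.
\]
In an orthonormal frame whose last vector is parallel to $\nabla u$, we have $\mathcal A^2=\sum_i\sum_{j<N}u_{ij}^2$, and the first two terms above equal $|\nabla u|(u_{1N},\dots,u_{N-1,N},-\sum_{j<N}u_{jj})$. Thus $|\nabla\pi|\le C(\mathcal A+u)|\nabla u|$, and $\pi$ is bounded in $W^{1,1}_{\rm loc}(U)$. Its limit $\sigma+\nu$ is therefore absolutely continuous in $U$. By Step 5 it is carried by $\{z=0\}$, so it vanishes in $U$. Hence
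\begin{equation}\label{sn}
\sigma=-\nu\qquad\text{on }\{y\ne0\}\setminus S_{r_1}.
\end{equation}

Off the axis, $\nu=\nu_y+\nu_z$, where $\nu_y$ and $\nu_z$ are the limits of $|\nabla_yu|^2$ and $|\nabla_zu|^2$. These measures and $\sigma$ are invariant and carried by $\{z=0\}$, so we regard them as measures in $r=|y|\in(0,\infty)$. For $\varphi\in C_c^\infty(0,\infty)$, use \eqref{poh} with fields that equal $(0,\varphi(r)z)$ and $(\varphi(r)y/r,0)$ near $\{z=0\}$. With $\tau:=-(\nu_y+\sigma)$, we obtain
\[
\nu_z=-(N-K)\sigma,\qquad\tau'=-\frac{K-1}r\,\sigma
\]
in the sense of distributions. The first identity gives $\sigma\le0$. Together with \eqref{sn}, it also gives $\nu_y=0$, and hence $\tau\ge0$, away from $r_1$. By the second identity, $\tau$ is a nondecreasing function. As it is integrable and nonnegative almost everywhere, $\tau=0$. Therefore $\sigma=0$ and $\nu_y=\nu_z=0$. This proves \eqref{ann}.
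\end{proof}

\begin{proof}[Proof of Proposition \ref{prop} for $N=2$]
Here $K=2$ and $\mu\ge0$. Let $I=(r_0,\infty)$, $\xi=\min\{r/\delta,1\}$, and $\phi=\xi v'\mathbf 1_I$. By \eqref{rad} and integration by parts,
\begin{gather*}
S:=-\cL[\phi]=\int_{\{r>\max(r_0,\delta)\}}\frac{v'^2}{r^2}\,dx+2\mu\int_{\{r>r_0\}}\frac{\xi^2v|v'|}{r^3}\,dx,\\
Q(v,\phi)=\int_{\{r>r_0\}}\frac12\Big(\xi'-\frac\xi r\Big)v'^2+\mu\frac{\xi vv'}{r^2}\,dx.
\end{gather*}
The Cauchy--Schwarz inequality gives $|Q(v,\phi)|\le C\sqrt S$ and $|(v,\phi)|\le1$. Hence $S\le C$ for large $n$, by \eqref{v3}. Letting $\delta\to0$, we get $\int_{r_0}^\infty v'^2r^{-1}dr\le C$. So $h:=\sup v$ is finite, and $h-v(r)\le C(r^2-r_0^2)^{1/2}$ for $r>r_0$. Thus $v\ge h/2$ on a set of area at least $h^2/C$, and \eqref{v2} gives $h\to0$.

If $r_0>0$, then \eqref{rad} with $I=(0,r_0)$ and $\xi=\min\{r,r_0/2\}$ gives
\[
\int_{r_0/2}^{r_0}v'^2r\,dr\le8\mu\int_0^{r_0}vv'\,dr\le4\mu h^2.
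\]
Hence $v\ge h/2$ on an annulus of area at least $r_0^2/C$, and $|v|_2=1$ yields $hr_0\le C$. Also $\int_0^\infty v^2dr\le2h$, as one sees by splitting the integral at $r=1/h$. Since $v$ is monotone on each side of $r_0$, \eqref{grad} implies
\[
\int_0^\infty v'^2r\,dr\le C\int_0^\infty(1+v+rv)|v'|\,dr\le C\Big(h+h^2+r_0h^2+\int_0^\infty v^2dr\Big)\to0.
\]

It remains to estimate the singular term. Let $\kappa(r):=\int_0^rF(v(t))\,t\,dt$. It is bounded, and $\kappa(r)\ge-h^2r^2/2$. The expression differentiated in \eqref{ham} is integrable with respect to $dr/r$, so it tends to zero along a sequence $r\to0$. Integrating \eqref{ham}, we get
\[
\frac{\mu v^2}r=rv'^2+2\kappa'-\frac{4\kappa}r.
\]
In particular $(\kappa/r^2)'\ge-v'^2/(2r)$, and integration over $(1,\infty)$ gives $\kappa(1)\le o(1)$. Integration over $(0,1)$ then gives $\mu\int_0^1v^2r^{-1}dr\le o(1)+h^2$. Since $\int_1^\infty v^2r^{-1}dr\le2h$, we conclude that $Q(v_n)\to0$. This contradicts \eqref{v2}.
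\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{th:1}]
Replace $g$ by the odd extension of $g|_{[0,\infty)}$. This preserves (g1)--(g3) and does not decrease $\rho_*$. By Proposition \ref{prop} and Lemma \ref{lem:PS}, there is a bounded sequence in $\cD\cap\cC$ satisfying \eqref{PS}. By Lemma \ref{lem:lions}(ii), a subsequence converges in $L^{2_*}$, and Lemma \ref{lem:limit} applies. The limit is nonnegative, so it solves the equation with the original $g$, and (g4) gives $\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Let $\mathcal N$ be the set of $\rho\in(0,\rho_*)$ at which $W$ is unbounded and $c(\cdot)$ is not differentiable. It is a null set by Lemma \ref{lem:geom}. It is empty in cases (a) and (b), by Lemmas \ref{lem:a} and \ref{lem:b}. For $\rho\notin\mathcal N$, apply Lemmas \ref{lem:PS}, \ref{lem:lions}(ii), and \ref{lem:limit}.
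\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
Let $I(u):=\frac N{4m}\int P(u)$. We claim that
\begin{equation}\label{Ic}
I(u)\ge c\qquad\text{if }u\in\cD\setminus\{0\}\text{ and }M(u)\le0.
\end{equation}
The function $\varphi(s):=J(s\star u)$ tends to $0$ at $-\infty$ and to $-\infty$ at $+\infty$. Joining $0$ to $s\star u$ by a segment, with $s$ very negative, we see that $\varphi$ has a maximum $\varphi(s_0)\ge c$. By \eqref{ident}, $\varphi-\varphi'/(2m)=I(s\star u)$, which is nondecreasing in $s$. If $s_0\le0$, then $\varphi(s_0)=I(s_0\star u)\le I(u)$. For $s\ge0$ we have $\varphi'\le2m(\varphi-I(u))$ and $\varphi(0)\le I(u)$, so $\varphi\le I(u)$ there as well. This proves \eqref{Ic}. In particular, $J\ge c$ on $\cD\cap\cM$.

Since $P/s^2$ is monotone on each half-line, (a) holds. Lemmas \ref{lem:a} and \ref{lem:PS} give a bounded sequence satisfying \eqref{PS}, and $I(u_n)\to c>0$. By Lemmas \ref{lem:approx} and \ref{lem:lions}(i), we may assume that $u_n\weakto u\ne0$ and $u_n\to u$ almost everywhere. Then $w_n:=u_n-u\in\cD$ for large $n$. The Brezis--Lieb lemma, applied to $\tilde g$ from Lemma \ref{lem:approx} and extended to $g$ by approximation, gives
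\[
M(w_n)\to-M(u),\qquad I(w_n)\to c-I(u)<c.
\]
By \eqref{Ic} for $w_n$, we cannot have $M(u)>0$. By \eqref{Ic} for $u$, it follows that $I(w_n)\to0$. Hence $\int_{\{|w_n|>\eps\}}w_n^2\to0$ for every $\eps>0$, and $w_n\to0$ in $L^{2_*}$ by interpolation. Lemma \ref{lem:limit} shows that $u$ is the required solution. If $m=1$ and $g$ is odd, the nonnegative solution of Theorem \ref{th:1} also has energy $c$.

Finally, let $G(s)/|s|^{2_*}\to\eta_0>0$ as $s\to0$, and let $\rho\ge\rho_*$. Since $P>0$ away from $0$, we have $G(s)\ge\eta_0|s|^{2_*}$, and $J=I>0$ on $\cM$. For $0<\eps<\frac14$, the optimality of $\Lambda$ and scaling give $u\in\cD$ with $Q(u)=1$ and $\eta_0|u|_{2_*}^{2_*}=\frac12-\eps$. Then $e^{-2ms}J(s\star u)\to\eps$ as $s\to-\infty$. Using also \eqref{lower} with $T=4\eta_0$, we get
\[
J(s\star u)\le\min\big\{\eps e^{2ms},\ C_T\rho-\tfrac12e^{2ms}\big\}\le2C_T\rho\,\eps.
\]
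So $s\mapsto J(s\star u)$ attains a positive maximum, which gives a point of $\cD\cap\cM$ with energy at most $2C_T\rho\,\eps$. Hence $\inf_{\cD\cap\cM}J=0$.
\end{proof}

\section{The curl-curl problem}\label{sec:curl}

Let $N\ge3$, $m=\mu=1$, and $K=2$, and read $\nabla\times\nabla\times\UU$ as $\nabla\dv\UU-\Delta\UU$. To an invariant function $u$ we associate the field
\begin{equation}\label{ansatz}
\UU(x):=\frac{u(x)}{|y|}(-x_2,x_1,0,\dots,0).
\end{equation}
We use the following equivalence \cite[Theorem 5.1]{BMS}. If $g$ is continuous and odd, and $|g(s)|\le C(|s|+|s|^{2^*-1})$, then $\UU\in H^1(\R^N,\R^N)$ exactly when $u\in X$. In that case $\dv\UU=0$, the energy of $\UU$ equals $J(u)$, and $(\lambda,\UU)$ solves \eqref{curl} exactly when $(\lambda,u)$ solves \eqref{eq}.

\begin{Th}\label{th:curl}
Let $g$ be odd, let $0<\rho<\rho_*$, and assume (g1)--(g4). Then \eqref{curl} has a divergence-free solution $\UU\in H^1(\R^N,\R^N)$ of the form \eqref{ansatz}, with $u\ge0$, $\lambda>0$, and energy $c(\rho)>0$. In particular, if (g1), (g3), and \eqref{upper} hold and $G(s)=o(|s|^{2_*})$ as $s\to0$, there is such a solution for every $\rho>0$.
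\end{Th}

\begin{proof}
Apply the equivalence to the solution constructed in the proof of Theorem \ref{th:1}.
\end{proof}

\end{document}
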